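\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\wh}{\widehat}

\title{A short proof of the Wiener limit in distribution-free\\
goodness-of-fit testing for tail copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random sample from a bivariate law in a max-domain of
attraction, and the hypothesis that its tail copula belongs to a given
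parametric family. Can, Einmahl, Khmaladze and Laeven (2015) showed that,
under this hypothesis, an estimated martingale transform of the tail copula
process converges weakly to a standard Wiener process. We give a short proof
of their theorem. The estimated transforms are linear operators with
stochastically bounded norms, so their convergence needs to be checked only
on smooth functions, where it concerns ordinary integrals with continuous
integrands. The proof uses no weak limit of the untransformed process, no
almost sure representation and no convergence in Hardy--Krause variation. It
therefore needs weaker assumptions. It also covers the $m$-variate theorem,
which was originally stated without proof.
\end{abstract}

\section{Introduction}\label{sec.intro}

Consider independent random vectors $(X_1,Y_1),\dots,(X_n,Y_n)$ whose common
distribution function $F$ is attracted, under component-wise maxima, to an
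extreme value distribution $G$. There are then functions $a_j>0$ and $b_j$,
$j=1,2$, such that
\[
F^t\bigl(a_1(t)x+b_1(t),\,a_2(t)y+b_2(t)\bigr)\to G(x,y),\qquad t\to\infty,
\]
and we choose them so that $G$ has margins
$\exp\{-(1+\gamma_jx)^{-1/\gamma_j}\}$; see \citet{dHF}. Put
\[
u_\gamma(x)=\int_x^1 s^{-\gamma-1}\,\dd s,\qquad x>0,\ \gamma\in\mathbb R .
\]
This function is smooth in $(\gamma,x)$ and equals $(x^{-\gamma}-1)/\gamma$
for $\gamma\ne0$. The dependence in $G$ is described by the \emph{tail
copula}
\[
R(x,y)=x+y+\log G\bigl(u_{\gamma_1}(x),u_{\gamma_2}(y)\bigr).
\]
It is the Lipschitz continuous distribution function of a measure, which we
also call $R$.

\subsection{Goodness-of-fit testing}

Suppose one wants to test whether $R$ belongs to a family
$\{R_\theta:\theta\in\Theta\}$, with $\Theta\subset\mathbb R^d$ open. Direct
comparisons of two estimators of $R$, as in \citet{dHNP}, have limit laws
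that depend on the model. \citet{CEKL}, henceforth CEKL, removed this
dependence by means of the martingale transform of \citet{K81,K88,K93}. Their
main result, Theorem~4.1, says that the transformed process $W_n$ converges
weakly to a standard Wiener process. The construction was adapted to copulas
in \citet{CEL20} and to the two-sample problem in \citet{CEL24}.

The proof in CEKL first finds the weak limit of the untransformed process, a
step carried out in their supplement. It then treats an unnormalized
transform and its normalization in turn. Each of these two stages uses a
Skorohod representation and bivariate integration by parts, and compares
estimated with true integrands in Hardy--Krause variation. Convergence in
that variation is again assumed in \citet{CEL20}, and the route through a
Skorohod representation is again taken, for point processes, in \citet{BCL}.

\subsection{A shorter route}

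We write $W_n=\wh K\wh\eta_n$, where $\wh\eta_n$ is the untransformed process
and $\wh K$ is an estimate of a linear operator $K$. A change of variables
splits $\wh\eta_n$ into a noise, which converges to a continuous process, and
a drift, which has a density. On functions with a continuous density, $\wh K$
is an ordinary integral and visibly converges to $K$. This disposes of the
drift, which $K$ annihilates. It also disposes of the noise, because the
noise is close to a polynomial and $\|\wh K\|=O_P(1)$. Variation is thus
never needed to compare $\wh K$ with $K$, only to bound each of them.

Several ingredients are old. The cancellations in
Theorem~\ref{thm.K}(b) and (c) are Khmaladze's, and we compute them as in
Theorem~3.1 of CEKL. For the operator view of the transform, see \citet{KK}.
Treating estimated margins as a change of time is standard; see, for example,
\citet{CEL20}, Section~2. Lemma~\ref{lem.int} contains the Koksma--Hlawka
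inequality, in the measure form of \citet{AD}, and the algebra property of
\citet{BT}. \citet{RWZ} combine such an inequality with the continuous
mapping theorem. Passing from a dense set to its closure under a norm bound
is the easy half of the Banach--Steinhaus theorem. Our contribution is to see
that this principle, together with an expansion at the level of densities,
replaces the comparison estimates of CEKL. No result of that paper is used.

Section~\ref{sec.est} splits $\wh\eta_n$, and Section~\ref{sec.trans}
describes the operators. The main theorem is stated in Section~\ref{sec.gof}
and extended to higher dimensions in Section~\ref{sec.multi}.
Section~\ref{sec.proofs} contains all the proofs.

\section{The estimator of $R$ and its decomposition}\label{sec.est}

Fix $0<\delta<\tau<T$, and let $S=[\delta,T]^2$ and $S^+=[\delta/2,T+1]^2$.
Points are written $z=(x,y)$, $z'=(x',y')$; order and minima are
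component-wise. A \emph{rectangle} is a set
$B=(x,x']\times(y,y']\subset S$, and $B_z=(\delta,x]\times(\delta,y]$. For a
function $\xi$ in the Skorohod space $D(S)$, let $\xi(B)$ be its increment
over $B$, so that $|\xi(B)|\le4\|\xi\|_\infty$. We say that $\xi$ \emph{has
density} $h$ if $\xi(B)=\int_Bh(z)\,\dd z$ for all rectangles.

Function spaces carry the supremum norm, and $\Rightarrow$ is weak
convergence for this norm, with outer probabilities where necessary
\citep{vdVW}. It implies weak convergence in the Skorohod topology. Objects
built from estimators need only be defined on events whose probabilities tend
to one.

Let $k=k(n)\to\infty$ with $k/n\to0$, and abbreviate $a_j=a_j(n/k)$,
$b_j=b_j(n/k)$. Define
\[
T_n(z)=\frac1k\sum_{i=1}^n
\one\bigl\{X_i\ge b_1+a_1u_{\gamma_1}(x),\ Y_i\ge b_2+a_2u_{\gamma_2}(y)\bigr\},
\qquad R_n=E\,T_n .
\]
The estimator $\wh R_n$ is $T_n$ with $a_j,b_j,\gamma_j$ replaced by
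estimators $\wh a_j,\wh b_j,\wh\gamma_j$; it goes back to \citet{dHR}. These
definitions agree with those of CEKL, because
$[(1+\gamma w)\vee0]^{-1/\gamma}\le x$ is equivalent to $w\ge u_\gamma(x)$.
The classical central limit theorem for tail empirical processes
[\citet{EdHS}, Lemma~3.1] states that
\begin{equation}\label{clt}
\sqrt k\,(T_n-R_n)\Rightarrow V_R\qquad\text{in }D(S^+),
\end{equation}
where $V_R$ is a continuous centered Gaussian process with covariance
$R(z\wedge z')$. In particular, $E[V_R(B)V_R(B')]=R(B\cap B')$. We recall at
the end of Section~\ref{sec.proofs} how (\ref{clt}) follows from a textbook
theorem.

\subsection{Parametric empirical process}

From now on $R=R_{\theta_0}$, and $\wh\theta$ is an estimator of $\theta_0$.
The process to be transformed is
\[
\wh\eta_n=\sqrt k\,(\wh R_n-R_{\wh\theta}).
\]
Collect the estimation errors in the column vector
\[
\eps_n=\Bigl(\frac{\wh a_1}{a_1}-1,\ \frac{\wh b_1-b_1}{a_1},\ \wh\gamma_1-\gamma_1,\
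\frac{\wh a_2}{a_2}-1,\ \frac{\wh b_2-b_2}{a_2},\ \wh\gamma_2-\gamma_2,\
\theta_0-\wh\theta\Bigr).
\]
We make three assumptions.
\begin{itemize}
\item[H1.] $\bZ_n:=\sqrt k\,\eps_n=O_P(1)$.
\item[H2.] $\sqrt k\,\sup_{S^+}|R_n-R|\to0$.
\item[H3.] For $\theta$ near $\theta_0$, the measure $R_\theta$ has a
positive density $r_\theta$ on $(0,\infty)^2$, and $r_\theta(z)$ is
continuously differentiable in $(z,\theta)$.
\end{itemize}
Let $\rho_{1,\theta},\dots,\rho_{2+d,\theta}$ be the partial derivatives of
$\log r_\theta(x,y)$ with respect to $x,y,\theta_1,\dots,\theta_d$, and put
\[
\bp_\gamma(x)=-x^{\gamma+1}\bigl(u_\gamma(x),\ 1,\ \partial_\gamma u_\gamma(x)\bigr)^\top .
\]
The three components are the functions called $f,g,h$ in CEKL. For
$\lambda=(\kappa_1,\kappa_2,\theta)$, the \emph{score} is the column vector
of length $6+d$ given by
\begin{equation}\label{score}
\bq_\lambda=\bigl(\bp_{\kappa_1}'(x)+\bp_{\kappa_1}(x)\rho_{1,\theta},\ \
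\bp_{\kappa_2}'(y)+\bp_{\kappa_2}(y)\rho_{2,\theta},\ \
\rho_{3,\theta},\dots,\rho_{2+d,\theta}\bigr).
\end{equation}
Let $\lambda_0=(\gamma_1,\gamma_2,\theta_0)$ and
$\wh\lambda=(\wh\gamma_1,\wh\gamma_2,\wh\theta)$. We omit the subscripts
$\lambda_0$ and $\theta_0$, write $q_j$ for the components of $\bq$, and set
$Q_j(z)=\int_{B_z}q_j\,\dd R$.

\begin{thm}\label{thm.split}
Under \textup{H1--H3} there are processes $V_n\Rightarrow V_R$ in $D(S)$ such
that, with probability tending to one,
\[
\wh\eta_n(B)=V_n(B)+\sum_{j=1}^{6+d}Z_{n,j}\,Q_j(B)
\qquad\text{for all rectangles }B .
\]
\end{thm}

\section{Transforming $V_R$ into a standard Wiener process}\label{sec.trans}

We first define the integrals that we need. Let $\mathcal V$ be the space of
functions on $S$ of the form
\[
\varphi(z)=\mu\{w\in S:w\ge z\},
\]
with $\mu$ a finite signed Borel measure. The function determines the
measure, and we put $\|\varphi\|_*=|\mu|(S)$. The Hardy--Krause variation
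$\|\varphi\|_{\HK}$ is the Vitali variation of $\varphi$ on $S$ plus the total
variations of $\varphi(\cdot,T)$ and $\varphi(T,\cdot)$. Bounded variation
corresponds to signed measures, as on the line: by \citet{AD}, Theorem~3(a),
after reflecting the square, every continuous $\varphi$ with
$\|\varphi\|_{\HK}<\infty$ belongs to $\mathcal V$, and
\begin{equation}\label{hk}
\|\varphi\|_*=|\varphi(T,T)|+\|\varphi\|_{\HK}.
\end{equation}
For $\varphi\in\mathcal V$, $\xi\in D(S)$ and a rectangle $B$, define
\begin{equation}\label{int}
\int_B\varphi\,\dd\xi=\int_S\xi(B\cap B_w)\,\mu(\dd w).
\end{equation}

\begin{lem}\label{lem.int}
Let $\varphi,\psi\in\mathcal V$, and let $B,B'$ be rectangles.
\begin{itemize}
\item[\textup{(i)}] $\varphi\psi\in\mathcal V$ and
$\|\varphi\psi\|_*\le\|\varphi\|_*\|\psi\|_*$.
\item[\textup{(ii)}] $|\int_B\varphi\,\dd\xi|\le4\|\varphi\|_*\|\xi\|_\infty$.
If the increments of $\xi$ are those of a finite signed measure, then
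\textup{(\ref{int})} is the Lebesgue--Stieltjes integral.
\item[\textup{(iii)}]
$E[\int_B\varphi\,\dd V_R\int_{B'}\psi\,\dd V_R]=\int_{B\cap B'}\varphi\psi\,\dd R$.
\end{itemize}
\end{lem}

Now let $S_y=(\delta,T]\times(y,T]$, and introduce
\[
\sigma_\theta=r_\theta^{-1/2},\qquad
\bI_\lambda(y)=\int_{S_y}\bq_\lambda\bq_\lambda^\top\,\dd R_\theta,\qquad
\bc_\lambda(z)=\bI_\lambda^{-1}(y)\,\bq_\lambda(z)\sqrt{r_\theta(z)} .
\]
The normalized martingale transform is the linear operator
\begin{equation}\label{K}
K_\lambda\xi(z)=\int_{B_z}\sigma_\theta\,\dd\xi
-\int_{B_z}\bc_\lambda^\top(z')\Bigl(\int_{S_{y'}}\bq_\lambda\,\dd\xi\Bigr)\dd z',
\qquad z\in[\delta,\tau]^2,
\end{equation}
from $D(S)$ into the bounded functions on $[\delta,\tau]^2$. It depends on
$\xi$ only through its increments. We write $K=K_{\lambda_0}$ and
$\wh K=K_{\wh\lambda}$. Two more assumptions ensure that these operators are
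well defined.
\begin{itemize}
\item[H4.] The matrix $\bI(\tau)$ is invertible.
\item[H5.] If $\varphi_\theta$ is any of
$\sigma_\theta,\rho_{1,\theta},\dots,\rho_{2+d,\theta}$, then
$\|\varphi_{\theta_0}\|_{\HK}<\infty$ and
$\|\varphi_{\wh\theta}\|_{\HK}=O_P(1)$.
\end{itemize}
A \emph{standard Wiener process} on $[\delta,\tau]^2$ is a continuous centered
Gaussian process with covariance $\Leb(B_z\cap B_{z'})$, where $\Leb$ is
Lebesgue measure.

\begin{thm}\label{thm.K}
Under \textup{H1} and \textup{H3--H5}, the following hold.
\begin{itemize}
\item[\textup{(a)}] The operator norms satisfy $\|K\|<\infty$ and
$\|\wh K\|=O_P(1)$.
\item[\textup{(b)}] If $\xi$ is a fixed function with a continuous density,
then $\|\wh K\xi-K\xi\|_\infty=o_P(1)$. Moreover, $KQ_j=0$ for all $j$.
\item[\textup{(c)}] $W:=KV_R$ is a standard Wiener process on
$[\delta,\tau]^2$.
\end{itemize}
\end{thm}

\section{Goodness-of-fit testing}\label{sec.gof}

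The test process is
\[
W_n=\wh K\wh\eta_n .
\]
The increments of $\wh\eta_n$ are those of a finite signed measure. By
Lemma~\ref{lem.int}(ii), $W_n(z)$ is therefore exactly the statistic
$W_n([\delta,x]\times[\delta,y])$ of CEKL.

\begin{thm}\label{thm.main}
Let $0<\delta<\tau<T$. Under \textup{H1--H5}, the process $W_n$ converges
weakly in $D([\delta,\tau]^2)$ to the standard Wiener process $W$.
\end{thm}

\begin{rem}
This contains Theorem~4.1 of CEKL, which assumes their conditions B1--B5.
Condition B1 is joint weak convergence of $\sqrt k(T_n-R_n)$ and $\bZ_n$, and
implies H1. Condition B2, on the derivatives of $R_\theta$, is not needed.
Condition B3 is H2, and B4 implies H3. Invertibility of all the matrices
$\bI(y)$, $y<T$, is part of their definition of $W$, and implies H4. Finally,
B5 requires $\|\varphi_{\theta_0}\|_{\HK}<\infty$ and
$\|\varphi_{\wh\theta}-\varphi_{\theta_0}\|_{\HK}=o_P(1)$, for a seminorm at
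least as large as ours, and so implies H5. Their limit is the transform of
$V_R$ plus a random linear combination of the $Q_j$, which is our $W$ by
Theorem~\ref{thm.K}(b). A fully specified null hypothesis is the case $d=0$.
\end{rem}

\begin{rem}
Boundedness in variation is less demanding than convergence in variation. For
example, $(x-\theta y)\vee0$ has bounded Hardy--Krause variation uniformly in
$\theta$ near $1$. It is not continuous in $\theta$ for this seminorm, since
its mixed derivative is a measure carried by the moving ray $x=\theta y$.
\end{rem}

\section{Multivariate extension}\label{sec.multi}

For observations in $\mathbb R^m$, $m>2$, define $T_n$, $R_n$, $\wh R_n$ and
$\wh\eta_n$ with $m$ thresholds in place of two. The tail copula $R$ is the
limit of $R_n$, and it is again Lipschitz continuous. Take $S=[\delta,T]^m$
and $S^+=[\delta/2,T+1]^m$, let $y$ denote the last coordinate of $z$, and put
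$S_y=(\delta,T]^{m-1}\times(y,T]$. The vectors $\eps_n$ and $\bq_\lambda$ now
have one block of length three for each margin, followed by $d$ further
components. The seminorm $\|\cdot\|_{\HK}$ is the sum of the Vitali variations
over $S$ and over its faces of positive dimension that contain
$(T,\dots,T)$. With these conventions, (\ref{K}), $W_n$ and H1--H5 keep their
form.

\begin{thm}\label{thm.multi}
Let $m>2$ and $0<\delta<\tau<T$. Under the $m$-variate assumptions
\textup{H1--H5}, the process $W_n$ converges weakly in $D([\delta,\tau]^m)$
to a standard $m$-variate Wiener process.
\end{thm}

By the comparison of assumptions made in Section~\ref{sec.gof}, this contains
Theorem~5.1 of CEKL, whose proof is omitted there.

\section{Proofs}\label{sec.proofs}

\begin{proof}[Proof of Theorem~\ref{thm.split}]
For $\eps=(\alpha_1,\beta_1,\chi_1,\alpha_2,\beta_2,\chi_2,\zeta)$, define
$\phi_\eps(z)=(\phi_{1,\eps}(x),\phi_{2,\eps}(y))$ by
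\[
u_{\gamma_j}\bigl(\phi_{j,\eps}(x)\bigr)=\beta_j+(1+\alpha_j)\,u_{\gamma_j+\chi_j}(x).
\]
Recall that $u_\gamma'(x)=-x^{-\gamma-1}\neq0$. For $\eps$ in a small closed
ball around $0$, the maps $\phi_{j,\eps}$ are therefore well defined and
increasing on $[\delta,T]$, take values in $[\delta/2,T+1]$ and are smooth in
$(\eps,x)$. At $\eps=0$ we have $\phi_{j,\eps}(x)=x$, and the gradient with
respect to $(\alpha_j,\beta_j,\chi_j)$ is $\bp_{\gamma_j}(x)$.

By H1, $\eps_n$ lies in the ball with probability tending to one. In that
case $\wh b_j+\wh a_ju_{\wh\gamma_j}=b_j+a_j\,u_{\gamma_j}\circ\phi_{j,\eps_n}$.
Hence $\wh R_n=T_n\circ\phi_{\eps_n}$ on $S$, and
\begin{equation}\label{split}
\wh\eta_n=\sqrt k\,(T_n-R)\circ\phi_{\eps_n}
+\sqrt k\,\bigl(R\circ\phi_{\eps_n}-R_{\wh\theta}\bigr).
\end{equation}
The first term converges weakly to $V_R$. Indeed,
$\sqrt k(T_n-R)\Rightarrow V_R$ on $S^+$ by (\ref{clt}) and H2, we have
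$\eps_n=o_P(1)$, and the map $(\xi,\eps)\mapsto\xi\circ\phi_\eps$ is
continuous at $(\xi,0)$ whenever $\xi$ is continuous.

By a change of variables, the second term has density
$\sqrt k\,g(\eps_n,\cdot)$, where
\[
g(\eps,z)=r\bigl(\phi_\eps(z)\bigr)\,\phi_{1,\eps}'(x)\,\phi_{2,\eps}'(y)
-r_{\theta_0-\zeta}(z).
\]
Here $g(0,z)=0$. By H3 the gradient $\nabla_\eps g$ is jointly continuous, and
by the product rule and (\ref{score}) it equals $r(z)\bq(z)$ at $\eps=0$. The
mean value theorem and H1 give
\[
\sqrt k\,g(\eps_n,\cdot)=r\,\bq^\top\bZ_n+e_n,\qquad\|e_n\|_\infty=o_P(1).
\]
Take $V_n(z)$ to be the first term of (\ref{split}) plus
$\int_{B_z}e_n(z')\,\dd z'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.int}]
Let $\mu$ and $\nu$ represent $\varphi$ and $\psi$. The image of
$\mu\otimes\nu$ under $(w,w')\mapsto w\wedge w'$ represents $\varphi\psi$,
which gives (i). The bound in (ii) is immediate from (\ref{int}). Since
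$\varphi(z)=\int\one_{B_w}(z)\,\mu(\dd w)$ for $z\in B$, the rest of (ii) is
Fubini's theorem. By the same theorem, both sides of (iii) equal
$\iint R(B\cap B'\cap B_w\cap B_{w'})\,\mu(\dd w)\,\nu(\dd w')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.K}]
For $y\le\tau$ the matrix $\bI_\lambda(y)-\bI_\lambda(\tau)$ is nonnegative
definite. By H3 and H4, $\lambda_0$ therefore has a compact neighborhood
$\Lambda$ such that $\sigma_\theta$ and $\bq_\lambda$ are continuous on
$\Lambda\times S$, and $\bc_\lambda$ is continuous on
$\Lambda\times[\delta,\tau]^2$. By H1, $\wh\lambda\to\lambda_0$ in
probability.

(a) Lemma~\ref{lem.int}(ii) yields
\[
\|K_\lambda\|\le4\|\sigma_\theta\|_*
+4\tau^2\sum_j\|c_{\lambda,j}\|_\infty\,\|q_{\lambda,j}\|_* .
\]
The components of $\bp_\kappa$ and $\bp_\kappa'$ are functions of one
coordinate that are smooth jointly with $\kappa$. By (\ref{hk}), their norms
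$\|\cdot\|_*$ are bounded over $\Lambda$. So (\ref{score}),
Lemma~\ref{lem.int}(i), (\ref{hk}) and H5 show that the right-hand side is
finite at $\lambda_0$ and $O_P(1)$ at $\wh\lambda$.

(b) If $\xi$ has a continuous density $h$, then $K_\lambda\xi(z)$ is the
integral over $z'\in B_z$ of
\begin{equation}\label{dens}
\sigma_\theta(z')h(z')-\bc_\lambda^\top(z')\int_{S_{y'}}\bq_\lambda(w)h(w)\,\dd w .
\end{equation}
This expression is uniformly continuous in
$(\lambda,z')\in\Lambda\times[\delta,\tau]^2$, which proves the first claim.
For $h=q_jr$ and $\lambda=\lambda_0$, the integral in (\ref{dens}) is the
$j$th column of $\bI(y')$. Thus (\ref{dens}) equals
$q_j\sqrt r-q_j\sqrt r=0$.

(c) The bounded operator $K$ sends polynomials, and hence all continuous
functions, to continuous functions. So $W$ is continuous, centered and
Gaussian. Put $N(B)=\int_B\sigma\,\dd V_R$ and
$\bM(y)=\int_{S_y}\bq\,\dd V_R$. Let $B,B'\subset[\delta,\tau]^2$ be
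rectangles. Since $\sigma^2r=1$ and $\sigma\bq r=\bI\bc$,
Lemma~\ref{lem.int}(iii) gives
\begin{gather*}
E[N(B)N(B')]=\Leb(B\cap B'),\qquad E[\bM(y)\bM^\top(y')]=\bI(y\vee y'),\\
E[\bM(y)N(B')]=\int_{B'}\one\{y'>y\}\,\bI(y')\bc(z')\,\dd z' .
\end{gather*}
As $W(B)=N(B)-\int_B\bc^\top(z)\bM(y)\,\dd z$, the difference
$E[W(B)W(B')]-\Leb(B\cap B')$ equals
\[
\int_B\int_{B'}\bc^\top(z)
\bigl[\bI(y\vee y')-\one\{y'>y\}\bI(y')-\one\{y>y'\}\bI(y)\bigr]
\bc(z')\,\dd z'\,\dd z .
\]
The bracket vanishes unless $y=y'$, so this integral is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\Delta_n=\wh K-K$. By Theorem~\ref{thm.split} and $KQ_j=0$, with
probability tending to one,
\[
W_n=KV_n+\Delta_nV_n+\sum_jZ_{n,j}\,\Delta_nQ_j .
\]
The first term converges weakly to $KV_R=W$, because $K$ is bounded. The last
term is $o_P(1)$ by H1 and Theorem~\ref{thm.K}(b).

For the middle term, fix $\epsilon>0$. The open $\epsilon$-balls around the
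polynomials with rational coefficients form a countable cover of $C(S)$. So
finitely many of them, with centers $\xi_1,\dots,\xi_L$, have a union that
contains $V_R$ with probability greater than $1-\epsilon$. By the portmanteau
theorem, the same holds for $V_n$ when $n$ is large. On that event,
\[
\|\Delta_nV_n\|_\infty\le\epsilon\,\|\Delta_n\|+\max_{l\le L}\|\Delta_n\xi_l\|_\infty .
\]
A polynomial has a continuous density, so the maximum is $o_P(1)$ by
Theorem~\ref{thm.K}(b). Hence, for every $s>0$,
\[
\limsup_{n\to\infty}P\bigl(\|\Delta_nV_n\|_\infty>2s\bigr)
\le\epsilon+\limsup_{n\to\infty}P\bigl(\|\Delta_n\|>s/\epsilon\bigr).
\]
By Theorem~\ref{thm.K}(a), the right-hand side tends to zero as
$\epsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.multi}]
In the proofs above, replace the constants $4$ and $\tau^2$ by $2^m$ and
$\tau^m$, and give $g$ one factor $\phi_{j,\eps}'$ for each of the $m$
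coordinates. Nothing else changes, and \citet{AD} prove (\ref{hk}) in every
dimension. It remains to justify (\ref{clt}), which we do for all $m\ge2$.

We use the following case of \citet{vdV}, Theorem~19.28. Let
$\{f_{n,z}:z\in S^+\}$ be suitably measurable VC classes whose indices are
bounded in $n$. Suppose that their envelopes have bounded second moments and
are uniformly $o(\sqrt n)$, that their covariance functions converge, and
that $E(f_{n,z}-f_{n,z'})^2\to0$ as $n\to\infty$ and $|z-z'|\to0$. Then the
empirical processes indexed by these classes converge weakly to a tight
centered Gaussian process with the limiting covariance.

Take $f_{n,z}$ to be $\sqrt{n/k}$ times the indicator of the orthant in the
definition of $T_n(z)$. Orthants form a VC class that is pointwise
measurable, and the empirical process is $\sqrt k(T_n-R_n)$. The envelope is
$f_{n,z^+}$, with $z^+$ the upper corner of $S^+$. It is at most
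$\sqrt{n/k}$ and has second moment $R_n(z^+)$. Furthermore,
$Ef_{n,z}=\sqrt{k/n}\,R_n(z)\to0$, and by H2,
$E[f_{n,z}f_{n,z'}]=R_n(z\wedge z')\to R(z\wedge z')$ uniformly. Since $R$ is
continuous, all the conditions hold. The limit is tight and Gaussian with a
continuous covariance, so it has continuous paths.
\end{proof}

\end{document}
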